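# A short proof that the sign clusters of the Gaussian free field are strongly supercritical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drewitz, Prévost and Rodriguez proved that the Gaussian free field strongly percolates above a positive level on graphs with polynomial volume growth and polynomial decay of the Green function, under an additional isoperimetric hypothesis. We give a short direct proof that does not need this hypothesis. It uses only the Markov properties of the walk and the field, and Gaussian concentration. The main observation is that the sites where the field is close to zero are too sparse to carry the harmonic measure of any large connected set.

## 1. Introduction

Let $G$ be an infinite, connected, locally finite graph with symmetric edge weights $\lambda_{xy}>0$, and put $\lambda_x=\sum_{y\sim x}\lambda_{xy}$. Let $Z$ be the random walk with transition probabilities $\lambda_{xy}/\lambda_x$, and $P_x$ its law started at $x$. Write $H_A=\inf\{n\ge0:Z_n\in A\}$, $T_U=H_{G\setminus U}$, and
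$$g_U(x,y)=\lambda_y^{-1}E_x\big[\#\{n<T_U:Z_n=y\}\big],\qquad g=g_G .$$

Let $d$ be any metric on $G$, with closed balls $B(x,R)$. Diameters refer to $d$, and connectedness refers to the graph. We assume that, for some $\alpha>2$, $0<\nu\le\alpha-2$ and some positive constants:

- **(p₀)** $\lambda_{xy}/\lambda_x\ge c$ for all $x\sim y$.
- **(V)** $cR^\alpha\le\sum_{y\in B(x,R)}\lambda_y\le CR^\alpha$ for all $x$ and all $R\ge1$.
- **(G)** $c_g\le g(x,x)\le C_g$, and $c_g\,d(x,y)^{-\nu}\le g(x,y)\le C_g\,d(x,y)^{-\nu}$ for $x\ne y$.

These are the conditions $(p_0)$, $(V_\alpha)$, $(G_\beta)$ of [1], with $\beta=\alpha-\nu$. Fix any constant
$$\kappa\ge 1+2(2C_g/c_g)^{1/\nu}.$$
The constant in [1, (3.4)], which enters the definition of strong percolation there, is such a $\kappa$.

The Gaussian free field $\varphi$ is the centered Gaussian field with covariance $g$. We write $\mathbb P$ for its law and $E^{\ge h}=\{x:\varphi_x\ge h\}$.

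**Theorem 1.** *Assume* (p₀), (V) *and* (G). *There are $h_0,c,C>0$ such that, for all $h\le h_0$, $x_0\in G$ and $L\ge1$, the following hold with probability at least $1-Ce^{-L^c}$.*

*(a) The set $E^{\ge h}\cap B(x_0,L)$ has a connected component of diameter at least $L/5$.*

*(b) All components of $E^{\ge h}\cap B(x_0,L)$ of diameter at least $L/10$ lie in a single component of $E^{\ge h}\cap B(x_0,2\kappa L)$. This component contains at least $cL^\alpha$ vertices of $B(x_0,L)$.*

In the notation of [1], the strong percolation threshold therefore satisfies $\bar h>0$.

**Corollary 2.** *Under the same assumptions, the vacant set of random interlacements at level $u$ almost surely has an infinite component whenever $0<u<h_0^2/2$. Thus $u_*>0$.*

### Previous results

On $\mathbb Z^d$, $d\ge3$, Bricmont, Lebowitz and Maes [2] proved that $E^{\ge h}$ percolates for every $h<0$. Drewitz, Prévost and Rodriguez [3] proved that it percolates for some $h>0$.

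The main theorem of [1], Theorem 1.1 there, states that $\bar h>0$ under (p₀), (V), (G) and a further "weak sectional isoperimetric" condition (WSI). Its proof uses the cable system, an isomorphism with random interlacements, local connectivity of interlacements, a sign-flipping coupling, decoupling inequalities, and a renormalization of six families of events. On $\mathbb Z^d$ one can instead combine [3] with the sharpness theorem of Duminil-Copin, Goswami, Rodriguez and Severo [4]. I know of no other proof.

### What is new

The proof below uses none of the tools just listed and no result of [1], [3] or [4]. Its only induction on scales is one paragraph about independent site percolation, in Lemma 6.

It also removes (WSI). For example, Theorem 1 covers the Menger sponge graph, on which (WSI) fails. That case was left open in [1, Remarks 3.8(3) and 9.4(6)].

Corollary 2 is the conclusion $u_*>0$ of [1, Theorem 1.2], again without (WSI). That theorem also constructs a coupling that embeds part of the interlacement set in the vacant set. We neither need nor reprove this coupling. The corollary, unlike Theorem 1, uses a published isomorphism theorem.

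### Idea of the proof

Let $\mathcal C$ be a large cluster of $E^{\ge h}$. The field is below $h$ on its outer boundary. For small $\delta$, the set $\{|\varphi|\le\delta\}$ is dominated by a sparse Bernoulli set, and we show that it carries at most half of the harmonic measure of any large connected set. So at least half of the harmonic measure of the boundary sits where $\varphi<-\delta$. If $h\ll\delta$, conditioning on $\mathcal C$ therefore pulls the field *down* outside $\mathcal C$, even when $h>0$.

Spatial averages of the field are concentrated, so $\mathcal C$ has to compensate for this. Averaging $\varphi$ shows that $\mathcal C$ has positive density. Averaging a convex function of $\varphi$ shows that $\mathcal C$ holds a weighted majority of the high points. Two disjoint clusters cannot both hold a majority.

Conditioning on an explored cluster goes back to [2], and the associated martingale was developed in [5, 6]. Ding, Wirth and Wu [7] exploited strictly negative boundary values in the planar discrete field. Goswami and Pal [8] use a bulk-versus-boundary comparison related to Proposition 9, for metric-graph expanders at negative levels. Lemma 5 is a crude Beurling-type estimate, in the spirit of Kesten [9]. Sorting a sparse random set into ranks is an idea of Gács [10].

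## 2. Preliminaries

Constants $c,C>0$ depend only on $\kappa$ and the constants in the assumptions. Fix $x_0$ and $L$. We may assume that $L$ is large. Put
$$a=\nu/\alpha\in(0,1),\qquad B=B(x_0,L),\qquad B'=B(x_0,2\kappa L),\qquad \langle f\rangle=\frac1{|B|}\sum_{z\in B}f(z),$$
and, for integers $0\le j\le\sqrt L$,
$$U_j=B(x_0,\kappa L+j\sqrt L)\subset B'.$$

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $Ce^{-L^c}$. An intersection of polynomially many such events, with common constants, again holds w.o.p. We write $o(1)$ for a deterministic quantity that tends to $0$ as $L\to\infty$, uniformly in all other choices.

**Geometry.** We have $1/g(x,x)\le\lambda_x\le C$, so (V) gives $cR^\alpha\le|B(x,R)|\le CR^\alpha$ for $R\ge1$.

The identity $g(x,y)=P_x(H_{\{y\}}<\infty)\,g(y,y)$ and (G) give $g(x,y)\le C(1+d(x,y))^{-\nu}$. With (p₀), the identity also gives $g(x,y)\ge c$ for $x\sim y$. Hence there is a constant $D\ge1$ such that $d(x,y)\le D$ whenever $x\sim y$.

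The $i$-th closest vertex $y$ to $x$ satisfies $i\le C(1+d(x,y))^\alpha$, and so $g(x,y)\le Ci^{-a}$. Therefore, for every finite set $A$,
$$\sum_{y\in A}g(x,y)\le C|A|^{1-a}.\tag{1}$$

For finite $V\subset U$, the strong Markov property of the walk gives
$$g_U(z,y)-g_V(z,y)=E_z[g_U(Z_{T_V},y)].\tag{2}$$

**Gaussian facts.** We use two standard results.

- *Markov property* (a covariance computation from (2)). For finite $V$, conditionally on $(\varphi_x)_{x\notin V}$, the field is Gaussian with mean $z\mapsto E_z[\varphi(Z_{T_V})]$ and covariance $g_V$.
- *Concentration* [11, Theorem 5.6]. If $Y$ is a standard Gaussian vector and $F$ is $\ell$-Lipschitz for the Euclidean norm $|\cdot|_2$, then $\mathbb P(|F(Y)-\mathbb EF(Y)|>t)\le2e^{-t^2/(2\ell^2)}$.

Fix $q=2/(1-a)$, so that $1-1/q>a$, and write $\|f\|=\langle|f|^q\rangle^{1/q}$.

**Lemma 3.** *Let $X$ be a Gaussian vector indexed by $B$ whose covariance satisfies $0\le\Sigma(x,y)\le g(x,y)$. If $F$ is $1$-Lipschitz for $\|\cdot\|$, then for $t>0$*
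$$\mathbb P(|F(X)-\mathbb EF(X)|>t)\le2\exp(-ct^2L^{\nu/q}).$$

*Proof.* If $\langle|f|^{q/(q-1)}\rangle\le1$, then Hölder's inequality on $B\times B$, the bound $g^q\le Cg$ and (1) give
$$\frac1{|B|^2}\sum_{x,y\in B}f(x)f(y)\Sigma(x,y)\le\Big(\frac1{|B|^2}\sum_{x,y\in B}g(x,y)^q\Big)^{1/q}\le CL^{-\nu/q}.$$
By duality, $\|\Sigma^{1/2}v\|\le CL^{-\nu/(2q)}|v|_2$ for all $v\in\mathbb R^B$. Write $X=\mathbb EX+\Sigma^{1/2}Y$ and apply concentration. ∎

## 3. Harmonic measure avoids the small values of the field

For $A\subset G$ and finite $U\subset G$, define
$$\omega_z(x)=P_z(H_A<T_U,\ Z_{H_A}=x),\qquad p(z)=P_z(H_A<T_U).$$
Thus $\omega_z$ is a measure on $A\cap U$ of total mass $p(z)$. Taking $V=U\setminus A$ in (2) gives
$$g_U(z,y)-g_{U\setminus A}(z,y)=\sum_x\omega_z(x)\,g_U(x,y).\tag{3}$$

**Lemma 4.** *There is a constant $c_1\in(0,1]$ such that, whenever $R\ge1$, $B(x,\kappa R)\subset U$ and $z\in B(x,R)$,*
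$$\text{(i)}\quad p(z)\ge cR^{-\nu}|A\cap B(x,R)|^a,\qquad\quad\text{(ii)}\quad p(z)\ge\frac{c_1}{|B(x,R)|}\sum_{y\in B(x,R)}p(y).$$

*Proof.* For $y\in B(x,R)$, (2) and the choice of $\kappa$ give
$$g_U(z,y)\ge c_g(2R)^{-\nu}-C_g((\kappa-1)R)^{-\nu}\ge\tfrac12c_g(2R)^{-\nu}.$$
Sum (3) over $y\in A_0=A\cap B(x,R)$. Since $g_{U\setminus A}(z,y)=0$ for these $y$, (1) gives $cR^{-\nu}|A_0|\le Cp(z)|A_0|^{1-a}$. This proves (i).

For $t>0$ let $A_t=\{y\in B(x,R):p(y)>t\}$. By the strong Markov property and (i) applied to $A_t$,
$$p(z)\ge t\,P_z(H_{A_t}<T_U)\ge ct\,\big(|A_t|/|B(x,R)|\big)^a.$$
So $|A_t|/|B(x,R)|\le\min\{1,(Cp(z)/t)^{1/a}\}$. Since $1/a>1$, integrating over $t>0$ gives (ii). ∎

The next lemma says that the harmonic measure of a connected set is spread out.

**Lemma 5.** *Let $A$ be connected with $|A|\ge r\ge1$. If $B(x,\kappa r)\subset U$ and $z\notin B(x,r)$, then*
$$\omega_z(x)\le Cr^{-a}\,\omega_z(B(x,\kappa r)).$$

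*Proof.* We may assume $x\in A$. Then $|A\cap B(x,r)|\ge r/D$, because $A$ either lies in $B(x,r)$ or contains a path from $x$ that leaves this ball.

Let $\tau=H_{B(x,r)}$ and $Q=P_z(\tau\le H_A,\ \tau<T_U)$. Since $d(Z_\tau,x)>r-D$, the walk from $Z_\tau$ visits $x$ with probability at most $Cr^{-\nu}$. Hence $\omega_z(x)\le Cr^{-\nu}Q$.

By Lemma 4(i), the walk from $Z_\tau$ hits $A$ before leaving $B(x,\kappa r)$ with probability at least $cr^{a-\nu}$. Hence $\omega_z(B(x,\kappa r))\ge cr^{a-\nu}Q$. ∎

The following lemma is the key step. It holds for all sets $A$ simultaneously, so $A$ may depend on $\varphi$ in any way.

**Lemma 6.** *There is a constant $\delta\in(0,1)$ with the following property. Let $S=\{x\in B':|\varphi_x|\le\delta\}$. W.o.p. there is a set $W\subset B$ with $|W|\le|B|/20$ such that*
$$\omega_z(S\cap U_{j-1})\le\tfrac12p(z)$$
*for every $z\in B\setminus W$, every $U=U_j$ with $j\ge1$, and every connected $A$ with $|A|\ge\sqrt L$.*

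*Proof.* Fix an integer $M\ge2(\alpha+3)/a$, and let $r_{k+1}=r_k^M$, where $r_0$ is a sufficiently large integer constant. The constants $C$ in the inequalities below do not depend on $r_0$.

Given all other values of the field, $\varphi_x$ is Gaussian with variance at least $1/\lambda_x\ge c$. So it lies in $[-\delta,\delta]$ with conditional probability at most $C\delta$. Choose $\delta$ so that this is at most $\exp(-r_0^{1/M})$. Revealing sites one at a time, we can couple $S\subset S_0$, where $S_0$ contains each site of $B'$ independently with probability $\exp(-r_0^{1/M})$.

*Step 1: sorting $S_0$ into ranks.* Define
$$S_{k+1}=\{x\in S_k:\ |S_k\cap B(x,2r_{k+1})|>r_k^{\alpha+2}\},\qquad\varepsilon_k=\max_x\mathbb P(x\in S_k).$$
By induction, the event $\{x\in S_k\}$ depends only on $S_0\cap B(x,4r_k)$. A ball of radius $8r_k$ has at most $r_k^{\alpha+1}$ vertices. So if $x\in S_{k+1}$, we can greedily pick $r_k$ points of $S_k\cap B(x,2r_{k+1})$ at mutual distances greater than $8r_k$. Independence and a union bound give
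$$\varepsilon_{k+1}\le(Cr_k^{M\alpha}\varepsilon_k)^{r_k}.$$
It follows by induction that $\varepsilon_k\le\exp(-r_k^{1/M})$. Indeed, this bound makes the bracket at most $e^{-1}$, and $r_k=r_{k+1}^{1/M}$.

Let $n$ be the largest index with $r_n\le\sqrt L$. Then $r_n>L^{1/(2M)}$, so w.o.p. $S_n=\emptyset$. Assume this from now on. The rest of the proof is deterministic.

*Step 2: double counting.* The sets $I_k=S_k\setminus S_{k+1}$, $0\le k<n$, cover $S$, and
$$\sum_{x\in I_k}\mathbf 1_{B(x,r_{k+1})}\le r_k^{\alpha+2}.\tag{4}$$
Indeed, if a vertex lies in the ball around $x\in I_k$, then the centers of all the balls containing it lie in $S_k\cap B(x,2r_{k+1})$, and $x\notin S_{k+1}$.

Put $\rho_k=\sqrt{r_{k+1}}$. The choice of $M$ gives $r_k^{\alpha+2}\rho_k^{-a}\le1/r_k$. Let
$$W=B\cap\bigcup_{k<n}\ \bigcup_{x\in I_k}B(x,\rho_k).$$
Summing (4) over $B(x_0,3\kappa L)$ gives $|I_k|\rho_k^{2\alpha}\le Cr_k^{\alpha+2}|B|$. Since $\alpha>a$,
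$$|W|\le C\sum_{k<n}|I_k|\rho_k^\alpha\le C|B|\sum_k1/r_k .$$

Now let $z\in B\setminus W$. For $x\in I_k\cap U_{j-1}$ we have $B(x,\kappa\rho_k)\subset B(x,r_{k+1})\subset U_j$. Apply Lemma 5 with $r=\rho_k$, and then integrate (4) against $\omega_z$:
$$\omega_z(S\cap U_{j-1})\le\sum_{k<n}C\rho_k^{-a}\sum_{x\in I_k}\omega_z(B(x,r_{k+1}))\le Cp(z)\sum_k1/r_k .$$
For large $r_0$, the sum $\sum_k1/r_k$ is small enough to give both claims. ∎

## 4. Conditioning on a cluster

From now on assume $h\le c_1\delta/4$, and write $h_+=\max(h,0)$. Let $\Gamma\subset B$ be a deterministic, nonempty, connected set. Define
$$\mathcal C=\text{the component of }\Gamma\cup(E^{\ge h}\cap B')\text{ containing }\Gamma,$$
$$A=\mathcal C\cup\{x\in B':x\text{ has a neighbor in }\mathcal C\}.$$
The set $A$ is connected, and $\varphi<h$ on $A\setminus\mathcal C$. Call $\mathcal C$ *large* if $|\mathcal C\cap B|\ge\sqrt L$.

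For $U=U_j$ with $j\ge1$, let $\mathcal F$ be the $\sigma$-field generated by $\mathcal C$ and the values of $\varphi$ on $A\cup U^c$. Define $\omega_z$ and $p$ using this $A$ and $U$, and set
$$\xi(z)=E_z[\varphi(Z_{T_U})],\qquad m(z)=\sum_x\omega_z(x)\big(\varphi_x-\xi(x)\big).$$
The strong Markov property of the walk gives $\xi(z)+m(z)=E_z[\varphi(Z_{T_{U\setminus A}})]$.

The event that $\mathcal C$ equals a given set depends only on the field on the corresponding set $A$. Applying the Markov property of the field to each possible value of $\mathcal C$, we obtain:
$$\text{given }\mathcal F,\ \varphi\text{ is Gaussian with mean }\xi+m\text{ and covariance }g_{U\setminus A}.\tag{5}$$

By (2), $\xi(x)$ is a centered Gaussian variable of variance $g(x,x)-g_U(x,x)=E_x[g(Z_{T_U},x)]$. This is at most $C$ on $U_j$ and at most $CL^{-\nu/2}$ on $U_{j-1}$. So w.o.p., for every $j$,
$$|\xi|\le L^{1/4}\text{ on }U_j,\qquad|\xi|\le L^{-\nu/8}\text{ on }U_{j-1}\supset B.\tag{6}$$

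The objects $\mathcal F,\omega_z,p,\xi,m$ depend on $j$. Every probability estimate is made for a fixed $j$, and then extended to all $j$ by a union bound. We may therefore choose $j$ afterwards, depending on $\varphi$.

The next lemma shows that the boundary of $\mathcal C$ pulls the field down.

**Lemma 7.** *W.o.p., if $\mathcal C$ is large, there are an index $j\ge1$ and a function $\eta\ge0$ on $B$ with $\langle\eta\rangle\le o(1)\langle p\rangle$ such that*
$$m(z)\le\Big(h_+-\frac\delta2\mathbf 1_{z\notin W}\Big)p(z)+\eta(z)\qquad\text{for all }z\in B\setminus\mathcal C.\tag{7}$$

*Proof.* Assume (6) and the conclusion of Lemma 6. We first choose $j$ so that little harmonic measure lies near the boundary of $U_j$.

Write $p_j$ for $p$ when $U=U_j$. The numbers $\langle p_j\rangle$ are nondecreasing in $j$ and lie in $[1/|B|,1]$. Hence
$$\sum_{j\ge1}\Big(1-\frac{\langle p_{j-1}\rangle}{\langle p_j\rangle}\Big)\le\sum_{j\ge1}\log\frac{\langle p_j\rangle}{\langle p_{j-1}\rangle}\le\log|B|.$$
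Choose $j$ for which the summand on the left is at most $CL^{-1/2}\log L$, and put $b(z)=\omega_z(U_j\setminus U_{j-1})$. A walk counted by $b(z)$ hits $A$ before leaving $U_j$, but not before leaving $U_{j-1}$. So $b\le p_j-p_{j-1}$, and
$$\langle b\rangle\le CL^{-1/2}(\log L)\,\langle p\rangle.$$

Let $z\in B\setminus\mathcal C$. A walk from $z$ that stays in $U\subset B'$ cannot reach $\mathcal C$ without first visiting $A\setminus\mathcal C$. Thus $\omega_z$ is supported on $A\setminus\mathcal C$. On this set $\varphi_x<h\le\delta$, and hence
$$\varphi_x\le h_+-\delta\mathbf 1_{x\notin S}.$$
If $z\notin W$, Lemma 6 gives $\omega_z(S^c)\ge\frac12p(z)-b(z)$. Moreover, (6) gives
$$\sum_x\omega_z(x)|\xi(x)|\le L^{-\nu/8}p(z)+L^{1/4}b(z).$$
So (7) holds with $\eta=L^{-\nu/8}p+2L^{1/4}b$, and $\langle\eta\rangle\le o(1)\langle p\rangle$. ∎

On average over $B$, however, the field cannot be pulled down.

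**Lemma 8.** *W.o.p., if $\mathcal C$ is large, then $\langle m\rangle\ge-o(1)\langle p\rangle$ for every $j\ge1$.*

*Proof.* Fix $j$. The variable $X=\langle\varphi-\xi\rangle$ is centered Gaussian with variance $v_0=|B|^{-2}\sum_{y,z\in B}g_U(z,y)$. By (5) and (3), given $\mathcal F$ it is Gaussian with mean $\langle m\rangle$ and variance $v_0-v$, where
$$v=\frac1{|B|^2}\sum_{z\in B}\sum_x\omega_z(x)\sum_{y\in B}g_U(x,y)\le CL^{-\nu}\langle p\rangle.$$
The inequality follows from (1). Computing $\mathbb Ee^{-tX}=e^{t^2v_0/2}$ by conditioning on $\mathcal F$ gives
$$\mathbb E\exp\big(-t\langle m\rangle-t^2v/2\big)=1.$$
Take $t=L^{\nu-a/8}$. By Markov's inequality, w.o.p. the exponent is at most $L^{a/8}$, and then
$$-\langle m\rangle\le CL^{-a/8}\langle p\rangle+L^{a/4-\nu}.$$
If $\mathcal C$ is large, Lemma 4(i) gives $\langle p\rangle\ge cL^{a/2-\nu}$. The right side is then at most $o(1)\langle p\rangle$. ∎

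## 5. Density and majority

**Proposition 9.** *There is a constant $c_2>0$ such that, for every $h\le c_1\delta/4$, w.o.p. either $\mathcal C$ is not large or $|\mathcal C\cap B|\ge c_2|B|$.*

*Proof.* The variances of $\varphi$ are bounded, so $\mathbb E\|\varphi\|\le C$. By Lemma 3, w.o.p. $\|\varphi\|\le C+1$. Assume this, (6), and the conclusions of Lemmas 6–8. Suppose that $\mathcal C$ is large, take $j$ from Lemma 7, and put $\theta=|\mathcal C\cap B|/|B|>0$.

For $z\in\mathcal C\cap B$ we have $m(z)=\varphi_z-\xi(z)\le|\varphi_z|+1$. Thus (7) holds on all of $B$ once we add $(|\varphi_z|+2)\mathbf 1_{z\in\mathcal C}$ to its right side. By Hölder's inequality, the added term has average at most $C\theta^{1-1/q}$.

Lemma 4(ii) gives $\langle p\mathbf 1_{W^c}\rangle\ge\frac{19}{20}c_1\langle p\rangle$. Averaging over $B$ and using Lemma 8, we get
$$-o(1)\langle p\rangle\le\langle m\rangle\le\Big(\frac{c_1\delta}4-\frac{19\,c_1\delta}{40}+o(1)\Big)\langle p\rangle+C\theta^{1-1/q}.$$
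Hence $\langle p\rangle\le C\theta^{1-1/q}$. But Lemma 4(i) gives $\langle p\rangle\ge c\theta^a$. Since $1-1/q>a$, this forces $\theta\ge c_2$. ∎

**Proposition 10.** *There are a constant $h_0\in(0,c_1\delta/4]$ and a function $f:\mathbb R\to[0,\infty)$, neither depending on $h,x_0,L$ or $\Gamma$, with the following property. Put $w(z)=f(\varphi_z/\sqrt{g(z,z)})$. For every $h\le h_0$, w.o.p. either $\mathcal C$ is not large or*
$$\langle w\mathbf 1_{\mathcal C}\rangle>\tfrac12\langle w\rangle.$$

*Proof.* By (5), given $\mathcal F$ the variable $\varphi_z/\sqrt{g(z,z)}$ is Gaussian with variance at most $1$ and mean
$$\mu(z)=\frac{\xi(z)+m(z)}{\sqrt{g(z,z)}}.$$

Assume (6) and the conclusions of Lemmas 6 and 7 and Proposition 9. Suppose that $\mathcal C$ is large, and take $j$ from Lemma 7. Proposition 9 and Lemma 4(i) give $c\le p\le1$ on $B$. So (7) yields a constant $\gamma>0$, independent of $h$, such that
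$$\mu(z)\le-\gamma\mathbf 1_{z\notin W}+C\big(h_++\eta(z)+L^{-\nu/8}\big)\qquad\text{for }z\in B\setminus\mathcal C.\tag{8}$$

Choose $K$ with $e^{-K\gamma}=1/20$. With $N$ a standard normal variable, define
$$f(t)=\frac{(t-K)_+}{\mathbb E(N-K)_+},\qquad\Psi(s)=\mathbb Ef(N+s).$$
Both functions are nondecreasing and $C$-Lipschitz, and $\Psi(0)=1$. Moreover,
$$\Psi(-\gamma)=\frac{\int_0^\infty t\,e^{-(t+K+\gamma)^2/2}\,dt}{\int_0^\infty t\,e^{-(t+K)^2/2}\,dt}\le e^{-K\gamma}=\frac1{20}.$$

Since $f$ is convex, raising the variance to $1$ can only increase its Gaussian expectation. Thus $\mathbb E[w(z)\mid\mathcal F]\le\Psi(\mu(z))$ almost surely, for every $j$. We now insert the pointwise bound (8), which does not require $W$ to be $\mathcal F$-measurable. For $z\in B\setminus\mathcal C$ this gives
$$\mathbb E[w(z)\mid\mathcal F]\le\tfrac1{20}+\mathbf 1_{z\in W}+C\big(h_++\eta(z)+L^{-\nu/8}\big).$$
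The set $\mathcal C$ is $\mathcal F$-measurable and $|W|\le|B|/20$. So, if $h_0$ is a small enough constant,
$$\mathbb E\big[\langle w\mathbf 1_{\mathcal C^c}\rangle\mid\mathcal F\big]\le\tfrac1{10}+Ch_0+o(1)\le\tfrac15.\tag{9}$$

It remains to pass from expectations to actual values. For any fixed set $V$, the map $\varphi\mapsto\langle w\mathbf 1_V\rangle$ is $C$-Lipschitz for $\|\cdot\|$. Since $\mathbb E\langle w\rangle=1$, Lemma 3 shows that w.o.p. $\langle w\rangle\ge9/10$.

By (5) and $0\le g_{U\setminus A}\le g$, Lemma 3 also applies conditionally on $\mathcal F$. So w.o.p., for every $j$,
$$\langle w\mathbf 1_{\mathcal C^c}\rangle\le\mathbb E\big[\langle w\mathbf 1_{\mathcal C^c}\rangle\mid\mathcal F\big]+\tfrac1{10}.$$
Together with (9), this gives $\langle w\mathbf 1_{\mathcal C^c}\rangle\le\frac3{10}<\frac12\langle w\rangle$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Let $h\le h_0$. Bounded values of $L$ are covered by increasing $C$.

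(b) Apply Propositions 9 and 10 with $\Gamma=\{x\}$, and take a union bound over $x\in B$. W.o.p., every component of $E^{\ge h}\cap B'$ with at least $\sqrt L$ vertices in $B$ has at least $c_2|B|$ vertices in $B$, and carries more than half of the total weight $\sum_{z\in B}w(z)$. There is therefore at most one such component.

A connected subset of $E^{\ge h}\cap B$ of diameter at least $L/10$ has at least $L/(10D)\ge\sqrt L$ vertices. So it lies in that component.

(a) Choose a constant $\Lambda\ge1$ such that $c_2|B(x_0,\Lambda L)|>|B(x_0,L)|$ for all $x_0$ and all $L\ge1$. Let $\Gamma$ be a self-avoiding path from $x_0$ with $\lceil\sqrt{\Lambda L}\,\rceil$ vertices. It lies in $B(x_0,D\sqrt{\Lambda L})$.

Apply Proposition 9 at scale $\Lambda L$. The set $\mathcal C\supset\Gamma$ is automatically large, so w.o.p. it has too many vertices to fit in $B(x_0,L)$. Take a path in $\mathcal C$ from $x_0$ to the complement of $B(x_0,L)$, and stop it just before it first leaves this ball. The part after its last visit to $\Gamma$ lies in $E^{\ge h}\cap B(x_0,L)$. Its diameter is at least $L-2D-D\sqrt{\Lambda L}\ge L/5$. ∎

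**Proof of Corollary 2.** By Borel–Cantelli, almost surely (a) and (b) hold with $h=h_0$ and $L=2^k$ for all large $k$. The components given by (a) at scales $L$ and $2L$ both have diameter at least $2L/10$, so they are connected to each other by (b) at scale $2L$. Thus $E^{\ge h_0}$ almost surely has an infinite component. By symmetry, so does $\{\varphi\le-h_0\}$.

We now use the isomorphism theorem of Lupu [12] and Sznitman [13], in the general form of [14, Theorem 1.1]. It applies to every transient weighted graph with $\sup_xg(x,x)<\infty$. It states that $\varphi+\sqrt{2u}$ has the same law as the field that equals $\sqrt{\psi_x^2+2\ell_{x,u}}$ on a certain random set containing the interlacement set, and equals $\psi_x$ elsewhere. Here $\ell_{\cdot,u}$ is the local time of the interlacement at level $u$, and $\psi$ is an independent free field.

That field is nonnegative on the interlacement set. So there is a coupling in which $\{\varphi<-\sqrt{2u}\}$ is contained in the vacant set. For $\sqrt{2u}<h_0$, the vacant set therefore has an infinite component. ∎
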